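# Counterexamples and a Bound for the Thermal Inequality in Chiral Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjectured inequality $f_{IR}\le f_{UV}$ has been used to restrict the massless spectra of chiral gauge theories. It was suggested that it also applies to effective theories, whose free ultraviolet fixed point is only approximate. We show that this extension is false. We give chiral $\mathcal N=1$ theories with asymptotically free gauge and Yukawa couplings that flow to free theories with more degrees of freedom. The simplest goes from 123 supermultiplets to 127, and a large-$N$ family has an excess of order $N^2$. Consequently no c-function reduces to $f$ at free fixed points, even among asymptotically free theories. We also derive a bound from anomaly matching that proves $f_{IR}\le f_{UV}$ for a class of confining supersymmetric theories. Our counterexamples contain a quartic superpotential, and the conjecture for strictly renormalizable theories remains open.

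## I. Introduction

Few tools are available for strongly coupled chiral gauge theories, so any general restriction on their massless spectra is valuable. It is equally important to know when such a restriction may be trusted.

Appelquist, Cohen and Schmaltz [1] proposed counting degrees of freedom with the free energy density $\mathcal F$,

$$f(T)=-\frac{90}{\pi^2}\frac{\mathcal F}{T^4}. \tag{1}$$

They conjectured that, in an asymptotically free theory, the low- and high-temperature limits of $f$ satisfy

$$\Delta f\equiv f_{UV}-f_{IR}\ge 0 . \tag{2}$$

Appelquist, Cohen, Schmaltz and Shrock [2] applied Eq. (2) to chiral theories. In the Bars–Yankielowicz model [3] with $p$ vector-like pairs, it excludes the symmetric confining phase for $p/N>1.04$ at large $N$. They also verified it in several supersymmetric theories and used it to limit the number of free mesons in adjoint SQCD. In a footnote they suggested extending it to effective theories. There $f_{UV}$ is evaluated far above the strong-coupling scales $\Lambda$ and far below the scale $M$ of new physics.

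The inequality has since been applied to many chiral models [4] and tested case by case in supersymmetric ones [5]. Unlike the $a$-theorem [6], which gives much weaker constraints on these spectra, it has not been proved. To our knowledge, the violations found so far begin at interacting ultraviolet fixed points, such as the one in Ref. [1], where interactions push $f_{UV}$ below the number of fields. Ref. [1] also left open whether Eq. (2) could follow from a monotonic function on asymptotically free flows.

In this paper we show that the number of fields can itself increase between two free fixed points. Sections III and IV give chiral gauge theories that violate Eq. (2) in the effective form suggested in Ref. [2]. One of them has an asymptotically free completion, which rules out the monotonic function. Section V identifies the source of the violation and derives a general bound that does not use the conjecture.

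We neither prove nor disprove Eq. (2) for the true $T\to\infty$ limit of a renormalizable theory, and we do not change the Bars–Yankielowicz bound. Our examples take the standard supersymmetric dualities as input, as do the tests in Refs. [1,2].

## II. Infrared-Free Duals

A free $\mathcal N=1$ theory with $n_V$ vector and $n_\chi$ chiral multiplets has

$$f=\tfrac{15}{4}\,n,\qquad n=n_V+n_\chi . \tag{3}$$

We write $Sp(m)$ for the symplectic group with an $m$-dimensional fundamental. The one-loop coefficient is $b=3T({\rm adj})-\sum T(r)$, with $T=1/2$ for a fundamental. Nonzero constants in superpotentials are suppressed when they play no role.

We use four published results.

(i) $SU(N)$ with $F\ge N+2$ flavors is dual to $SU(F-N)$ with $F$ flavors $q,\bar q$, mesons $\mathcal M=Q\bar Q$, and $W=\mathcal Mq\bar q$. The baryon $\bar Q^N$ maps to the baryon $\bar q^{F-N}$ with the complementary flavor indices [7].

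(ii) $SU(N)$ with $N+1$ flavors confines, with $W=B\mathcal M\bar B-\det\mathcal M$. For $N=2$, the six doublets give 15 mesons with $W={\rm Pf}\,\mathcal M$ [8].

(iii) $Sp(m)$ with an even number $F\ge m+6$ of fundamentals is dual to $Sp(F-m-4)$ with $F$ fundamentals $q$, antisymmetric mesons $\mathcal M$, and $W=\mathcal Mqq$ [9].

(iv) If $W$ is cubic and every $b$ vanishes, the fixed points near the free theory are the quotient of the space of couplings by the complexified global symmetry. All other directions are marginally irrelevant [10].

Result (iv) gives a simple test for infrared freedom. Suppose the fields can be assigned $U(1)$ charges $e_i$ such that

$$\text{every term of }W\text{ has positive charge, and }\ \sum_i T(r_i)\,e_i<0\ \text{ for every gauge factor.} \tag{4}$$

Then the Yukawa couplings and the instanton factors $e^{2\pi i\tau}$ all have negative charge. A complexified $U(1)$ transformation sends them to zero together, so the theory flows to the free point.

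As usual, we apply (i)–(iii) to one gauge factor at a time. In our models every superpotential coupling and every holomorphic scale can be changed independently by rescaling fields. The infrared theory therefore does not depend on their nonzero values. In particular, we may order the scales as we like, and we may take $M/\Lambda$ arbitrarily large.

## III. An $SU(4)\times SU(2)^4$ Model

The first model has gauge group $SU(4)\times\prod_{k=1}^4SU(2)_k$ and the following chiral superfields.

| Field | $SU(4)$ | $SU(2)_k$ | Copies | Components | $R$ |
|---|---|---|---|---|---|
| $Q_k$ | $4$ | $2$ | one for each $k$ | 32 | $1/2$ |
| $\bar Q^j$ | $\bar4$ | $1$ | 6 | 24 | $1/2$ |
| $P,\ P'$ | $\bar4$ | $1$ | one each | 8 | $1/2$ |
| $Z_k$ | $1$ | $2$ | one for each $k$ | 8 | $1$ |
| $L_k$ | $1$ | $2$ | three for each $k$ | 24 | $1/3$ |

Form the $4\times4$ matrices $V=(Q_1,Q_2)$ and $V'=(Q_3,Q_4)$, and the four-component vectors $Z=(Z_1,Z_2)$ and $Z'=(Z_3,Z_4)$. With $J$ a symplectic form on the six flavors, the superpotential is

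$$W=y\,(PVZ+P'V'Z')-\frac1M\Big[\det V+\det V'-{\rm Pf}\,(\bar QJ\bar Q^T)\Big]. \tag{5}$$

The theory is chiral, since the $Q_k$ have no conjugate partners. The $SU(4)$ has eight flavors and each $SU(2)$ has eight doublets, so there are no gauge or Witten anomalies. We find $b=4$ for $SU(4)$ and $b=2$ for each $SU(2)$. The $R$-symmetry in the table is anomaly free.

For a small Yukawa coupling, $y^2/g^2$ decreases in the ultraviolet if $2\sum C>b$, where the sum runs over the Casimirs of the three fields. For $SU(4)$ this reads $15/2>4$. All renormalizable couplings are therefore asymptotically free. For $\Lambda\ll T\ll M$ the quartic terms are negligible, and

$$f_{UV}=\tfrac{15}4\,(27+96)=\tfrac{15}4\cdot123 . \tag{6}$$

Here and below we work at the origin of moduli space. At weak coupling, expectation values only generate masses, so the origin has the largest $f$.

The couplings are independent in the sense of Section II. Rescaling $Q_1$, $Q_3$ and $\bar Q$ sets the three quartic couplings. Then $P$ sets the $SU(4)$ scale, the $Z_k$ set the Yukawa couplings, and the $L_k$ set the $SU(2)$ scales.

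We determine $f_{IR}$ in three steps.

**First step.** The terms $PVZ-\det V$ are the confined superpotential (ii) of $SU(3)$ with four flavors. Using confinement in reverse, as in Ref. [11], we introduce an $SU(3)$ gauge group with quarks $u$ in the $(4,3)$ of $SU(4)\times SU(3)$ and antiquarks $x_k$ in the $(\bar3,2)$ of $SU(3)\times SU(2)_k$, for $k=1,2$. Then

$$V=ux,\qquad P=u^3,\qquad Z=x^3 . \tag{7}$$

A second group $SU(3)'$, with fields $u',x_3,x_4$, replaces $V',P',Z'$ in the same way. Each replacement trades 24 chiral multiplets for 8 vector and 24 chiral multiplets, so now $n=139$. The new scales can be changed by rescaling the $x_k$. The only remaining superpotential term is

$$W={\rm Pf}\,(\bar QJ\bar Q^T)=\bar B^{1234}+\bar B^{1256}+\bar B^{3456}, \tag{8}$$

where $\bar B=\bar Q^4$ is the $SU(4)$ antibaryon.

**Second step.** The $SU(4)$ now has six flavors, with quarks $u,u'$. By (i), its dual is a group $SU(2)_0$ with doublets $q$ in the $\bar3$, $q'$ in the $\bar3'$, and six further doublets $\bar q_j$. The mesons are $N^j=u\bar Q^j$ and $N'^j=u'\bar Q^j$. The count is unchanged, since $15+48=3+24+36$.

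The antibaryons in Eq. (8) become mass terms:

$$W=\sum_j\bar q_j\,(N^jq+N'^jq')+\bar q_1\bar q_2+\bar q_3\bar q_4+\bar q_5\bar q_6 . \tag{9}$$

Integrating out the twelve components of $\bar q$ leaves $n=127$ and

$$W=J_{ij}\,(N^iq+N'^iq')(N^jq+N'^jq') . \tag{10}$$

**Third step.** Each of the five $SU(2)$ groups now has exactly six doublets. These are $q,q'$ for $SU(2)_0$, and $x_k,L_k$ for $SU(2)_k$. By (ii), each group confines, turning $3+12$ multiplets into 15 mesons:

$$F_0=qq,\quad F_0'=q'q',\quad \Phi=qq',\qquad F_k=x_kx_k,\quad E_k=x_kL_k,\quad \sigma_k=L_kL_k . \tag{11}$$

What remains is an $SU(3)\times SU(3)'$ gauge theory. The first factor has nine triplets, $N^j,F_0,F_1,F_2$. It also has nine antitriplets, three each from $\Phi$, $E_1$ and $E_2$. The second factor is the same, with $N'^j,F_0',F_3,F_4$ and $\Phi,E_3,E_4$. The $\sigma_k$ are twelve singlets. Equation (10) and the five Pfaffians give

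$$W=F_0\,NJN+N\Phi JN'+F_0'\,N'JN'+\det\Phi+F_0\Phi F_0'+\sum_{k=1}^4\big(\det E_k+F_kE_k\sigma_k\big). \tag{12}$$

This superpotential is cubic, and $b=0$ for both gauge factors.

For $k=1,\dots,4$, assign charge $-9$ to $F_k$ and $+9$ to $\sigma_k$. Assign charge $+1$ to every other field. Each term in Eq. (12) has charge $+3$ or $+1$, and each $SU(3)$ has $\sum Te=(16-18)/2<0$. By Eq. (4) the theory is infrared free.

The fields $(N,N')$, $F$, $\Phi$, $E$ and $\sigma$ have $36+18+9+36+12=111$ components. Hence

$$f_{IR}=\tfrac{15}4\,(16+111)=\tfrac{15}4\cdot127,\qquad \Delta f=-15 . \tag{13}$$

The inequality is violated.

The $SU(3)$ theories joined by a confining $SU(2)$ that appear after the second step are building blocks known from compactifications of the E-string theory [12]. What is new here is the smaller, weakly coupled starting point for the flow and the resulting count.

We can check Eq. (13) without following the chain of dualities. The ultraviolet anomalies agree with those of 16 vector multiplets and 111 chiral multiplets of $R=2/3$:

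$$ {\rm Tr}R=27-32-16=16-\tfrac{111}{3},\qquad {\rm Tr}R^3=27-8-\tfrac{64}9=16-\tfrac{111}{27}. \tag{14}$$

One can also check that the quartic terms matter in the infrared, using $a$-maximization with Lagrange multipliers [13]. For each field, $9(R-1)^2-1$ times its number of components must equal $\sum\lambda_G\,2T-\sum\lambda_W\times(\text{degree of the field in that term})$. The charges in the table solve these equations with $\lambda_{SU(4)}=21$, $\lambda_{SU(2)}=6$, $\lambda=8$ for each cubic term and $\lambda=24$ for each quartic term. All multipliers are positive, as expected for couplings that drive the flow. The quartic terms are thus dangerously irrelevant.

The model has a renormalizable completion. Add three $SU(4)$ sextets $S_r$, and replace the quartic terms by

$$W=\sum_{r=1}^3\big(\kappa_r\,S_r\!\cdot O_r+\tfrac12M\,S_r\!\cdot S_r\big), \tag{15}$$

where $O_1=Q_1Q_1+Q_2Q_2$, $O_2=Q_3Q_3+Q_4Q_4$ and $O_3=\bar QJ\bar Q^T$. For a sextet, $O\cdot O$ is proportional to ${\rm Pf}\,O$. Integrating out the $S_r$ therefore gives the three quartic terms of Eq. (5). The $SU(4)$ coefficient becomes $b=1$, and small $\kappa_r$ are asymptotically free.

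For $M\gg\Lambda$, this asymptotically free theory visits three free fixed points in turn, with

$$n=141\ \longrightarrow\ 123\ \longrightarrow\ 127 . \tag{16}$$

It passes arbitrarily close to the middle one as $M/\Lambda\to\infty$. The two endpoints respect Eq. (2). However, no function that decreases along this flow can approach $f$ near every free fixed point. The monotonic function sought in Ref. [1] does not exist.

## IV. $SU(N)\times Sp\times Sp$ Models

The first model uses special properties of small groups, but the violation persists at large $N$. For any integer $k\ge1$, let

$$N=26k+1,\qquad d=44k+2,\qquad s=12k+5,\qquad t=10k+3 , \tag{17}$$

and consider the following chiral theory.

| Field | $SU(N)$ | $Sp(20k+2)$ | $Sp(12k)$ | Copies |
|---|---|---|---|---|
| $X$ | $\square$ | $\square$ | 1 | 1 |
| $\bar Q$ | $\overline\square$ | 1 | 1 | $d$ |
| $L$ | 1 | $\square$ | 1 | $s$ |
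| $Y$ | $\overline\square$ | 1 | $\square$ | 1 |
| $U$ | 1 | 1 | $\square$ | $t$ |
| $A$ | antisymmetric | 1 | 1 | 1 |
| $P$ | $\square$ | 1 | 1 | $t$ |

The superpotential is

$$W=AYY+PYU+\frac1M\,(X\bar Q)^2 . \tag{18}$$

The last term is contracted with the $Sp(20k+2)$ invariant and with a symplectic form $J$ on the $d$ flavors.

The $SU(N)$ anomaly cancels, because $(20k+2)+(N-4)+t=d+12k$. The symplectic groups have $38k+6$ and $36k+4$ fundamentals, both even. The one-loop coefficients are $22k$, $11k+3$ and $1$, all positive. Both Yukawa couplings satisfy $2\sum C>22k$ for $SU(N)$.

The couplings are again independent. Rescaling $Y$ sets the $Sp(12k)$ scale, and $A$ and $P$ then set the Yukawa couplings. Next, $X$ and $\bar Q$ together set $M$ and the $SU(N)$ scale, which is possible because $d\ne20k+2$. Finally $L$ sets the remaining scale.

Counting fields gives $n_V=948k^2+108k+3$ and $n_\chi=2934k^2+441k+17$, so

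$$f_{UV}=\tfrac{15}4\,(3882k^2+549k+20). \tag{19}$$

We now dualize each factor once.

1. By (iii), $Sp(12k)$ becomes $Sp(24k)$, with dual quarks $v$ and $u$. The mesons $YY$ and $YU$ become massive together with $A$ and $P$. The singlets $\sigma=UU$ remain, and $W=\sigma uu+(X\bar Q)^2$.

2. The $SU(N)$ now has $d$ flavors, with quarks $X$ and $v$. By (i) it becomes $SU(\tilde N)$, where $\tilde N=18k+1$, with dual quarks $x,v',\bar q$. The quartic term is a nondegenerate mass term for the meson $X\bar Q$, while $K=v\bar Q$ stays massless. Integrating out $X\bar Q$ gives $W=\sigma uu+Kv'\bar q+(xx)(\bar qJ\bar q)$.

3. The $Sp(20k+2)$ now has $\tilde N+s=30k+6$ fundamentals. By (iii) it becomes $Sp(10k)$, with dual quarks $x',\ell$ and mesons $\tilde A=xx$, $E=xL$ and $\sigma'=LL$.

The resulting fields are as follows.

| Field | $SU(\tilde N)$ | $Sp(10k)$ | $Sp(24k)$ | Copies |
|---|---|---|---|---|
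| $v'$ | $\square$ | 1 | $\square$ | 1 |
| $\bar q$ | $\overline\square$ | 1 | 1 | $d$ |
| $K$ | 1 | 1 | $\square$ | $d$ |
| $u$ | 1 | 1 | $\square$ | $t$ |
| $\tilde A$ | antisymmetric | 1 | 1 | 1 |
| $E$ | $\square$ | 1 | 1 | $s$ |
| $x'$ | $\overline\square$ | $\square$ | 1 | 1 |
| $\ell$ | 1 | $\square$ | 1 | $s$ |
| $\sigma,\ \sigma'$ | 1 | 1 | 1 | $\binom t2,\ \binom s2$ |

Their superpotential is cubic:

$$W=\sigma uu+Kv'\bar q+\tilde A\,\bar qJ\bar q+\tilde Ax'x'+Ex'\ell+\sigma'\ell\ell . \tag{20}$$

All three one-loop coefficients vanish, since

$$\begin{aligned}
24k+d+(\tilde N-2)+s+10k&=6\tilde N,\\
\tilde N+s&=3(10k+2),\\
\tilde N+d+t&=3(24k+2).
\end{aligned} \tag{21}$$

To satisfy Eq. (4), start with charge $+1$ for every field and make three shifts that preserve the charge of each term in $W$:

- Lower the charge of $\ell$, raising those of $E$ and $\sigma'$, until $\sum Te<0$ for $Sp(10k)$.
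- Lower that of $v'$, raising that of $K$, until $\sum Te<0$ for $SU(\tilde N)$.
- Lower that of $u$, raising that of $\sigma$, until $\sum Te<0$ for $Sp(24k)$.

No shift affects a group treated earlier. The theory is therefore infrared free.

It has $n_V=662k^2+53k$ and $n_\chi=3320k^2+474k+20$. Thus

$$f_{IR}=\tfrac{15}4\,(3982k^2+527k+20),\qquad \Delta f=-\tfrac{15}4\,(100k^2-22k). \tag{22}$$

The inequality fails for every $k\ge1$. The ratio $f_{IR}/f_{UV}$ tends to $1991/1941$ as $N\to\infty$.

## V. General Supersymmetric Models

We now ask what anomaly matching alone implies about $\Delta f$. Consider any $\mathcal N=1$ gauge theory with a semisimple gauge group and an unbroken, anomaly-free $R$-symmetry. The superpotential need not be renormalizable. Let $i$ run over the components of the chiral superfields, and set $z_i=1-R_i$. Then

$${\rm Tr}R=n_V-\sum_iz_i,\qquad {\rm Tr}R^3=n_V-\sum_iz_i^3 . \tag{23}$$

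Expressing flows of central charges as polynomials in the $R_i$ goes back to Ref. [14]. We apply the same idea to $f$.

Define

$$\phi(R)=\tfrac12(2-R)(3R-1)(3R-2)=1-\tfrac12(7z-9z^3). \tag{24}$$

By Eq. (23), $\frac12(9\,{\rm Tr}R^3-7\,{\rm Tr}R)=n-\sum_i\phi(R_i)$. If the infrared theory is free, matching this anomaly gives the sum rule

$$\Delta f=\frac{15}4\Big[\sum_{UV}\phi(R_i)-\sum_{IR}\phi(R_j)\Big]. \tag{25}$$

Suppose that the infrared fields all have $R=2/3$, so that the second sum vanishes. Suppose also that $R_i\le2$. Then $\phi$ is negative only in the window $1/3<R<2/3$, and Eq. (2) holds whenever the elementary fields avoid this window.

The zero of $\phi$ at $R=1/3$ explains the saturation found in Ref. [1] for $SU$, $SO$ and $Sp$ theories at the edge of the free magnetic phase. As a further check, take the $SU(13)$ theory of Ref. [15] with a symmetric tensor, which was examined in Ref. [2]. The sum rule gives $91\,\phi(2/39)+221\,\phi(4/13)=154$, in agreement with the direct count $480-326$.

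In the model of Section III, 64 fields lie inside the window, and

$$64\,\phi(\tfrac12)+8\,\phi(1)+24\,\phi(\tfrac13)=-12+8+0=-4, \tag{26}$$

as in Eq. (13). Violations of this kind are never large. For $R\le2$, the maximum of $1-\phi$ is $\frac73\sqrt{7/27}$, so under the same two assumptions

$$f_{IR}<1.19\,f_{UV}. \tag{27}$$

We next allow for accidental symmetries and for an interacting sector. Define

$$\rho_i=\sum_G \frac{C_G(i)}{C_G({\rm adj})}, \tag{28}$$

where $C_G$ is the quadratic Casimir and the sum runs over the simple gauge factors. We assume the following.

(a) Each gauge-charged field has $R_i\le1$, or else has $R_i\le2$ and $\rho_i\le1$. Each elementary singlet has $2/3\le R_i\le2$.

(b) The infrared theory consists of $m$ free chiral superfields with $0\le R\le2/3$, together with a superconformal theory whose superconformal $R$-symmetry is $R$. This theory may be interacting, free or empty, and has central charges $a$ and $c$.

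Condition (b) is the usual picture in which operators that reach the unitarity bound decouple [16]. Under these assumptions,

$$m+42c-36a\ \le\ n_V+n_\chi , \tag{29}$$

where the right side counts the elementary multiplets.

To prove Eq. (29), we evaluate

$$\mathcal A=\tfrac1{16}\big(27\,{\rm Tr}R^3-51\,{\rm Tr}R\big) \tag{30}$$

at both ends of the flow. A vector multiplet contributes $-3/2$. A chiral multiplet contributes $w(z)=(51z-27z^3)/16$, and

$$w(z)-1=\tfrac1{16}(3z-1)(16-3z-9z^2). \tag{31}$$

The last factor is positive for $|z|\le1$.

In the infrared, the $m$ free fields have $1/3\le z\le1$, so each contributes at least 1. For the superconformal sector we use $a=\frac3{32}(3{\rm Tr}R^3-{\rm Tr}R)$ and $c=\frac1{32}(9{\rm Tr}R^3-5{\rm Tr}R)$ [14], which show that it contributes $42c-36a$. Hence

$$\mathcal A\ge m+42c-36a. \tag{32}$$

In the ultraviolet, the $R$-symmetry is anomaly free, so $T({\rm adj})=\sum_r z_rT(r)$ for each factor $G$. Using $T(r)\dim G=C(r)\dim r$ and summing over the factors gives $n_V=\sum_iz_i\rho_i$. Therefore

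$$n_V+n_\chi-\mathcal A=\sum_i\Big[1-w(z_i)+\tfrac52z_i\rho_i\Big]. \tag{33}$$

Every charged field has $\rho_i\ge3/8$. The smallest Casimir ratio is $(N^2-1)/2N^2$ for $SU(N)$ and $(2N+1)/(4N+4)$ for $Sp(2N)$, and it is at least $1/2$ for the remaining simple groups.

There are now three cases for the bracket in Eq. (33).

- For a charged field with $z\ge0$, it is at least $1-w(z)+\frac{15}{16}z=\frac1{16}(3z-2)^2(3z+4)\ge0$.
- For a charged field with $-1\le z<0$ and $\rho\le1$, it is at least $1-w(z)+\frac52z=\frac1{16}(1+z)(27z^2-27z+16)\ge0$.
- For a singlet, $\rho=0$ and $-1\le z\le1/3$, so it is nonnegative by Eq. (31).

Thus $\mathcal A\le n_V+n_\chi$. Together with Eq. (32), this proves Eq. (29).

The bound has three consequences.

First, if the theory confines and leaves only the $m$ composites, Eq. (29) is precisely $f_{IR}\le f_{UV}$. The inequality is therefore proved for all confining theories satisfying (a) and (b), with any semisimple gauge group and without a classification. It is saturated by $SU(2)$ with six doublets.

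Second, if the interacting sector has $c\ge6a/7$, then $m\le n_V+n_\chi$. This is the limit on decoupled fields that Ref. [2] drew from the conjecture and that Ref. [5] checked model by model. Here it follows without the conjecture.

Third, for a free infrared gauge theory, $42c-36a=n_\chi^{IR}-\frac32n_V^{IR}$, where $n_\chi^{IR}$ excludes the $m$ decoupled fields. It follows that

$$f_{IR}-f_{UV}\le\tfrac{75}{8}\,n_V^{IR}. \tag{34}$$

Under (a) and (b), a violation by a free infrared theory requires massless gauge bosons, as in our examples.

## VI. Summary

We have constructed chiral gauge theories in which the thermal count of degrees of freedom increases between two free fixed points, although every gauge and Yukawa coupling is asymptotically free. The extension of $f_{IR}\le f_{UV}$ to effective theories therefore fails, both at small rank and at large $N$. The inequality also cannot be derived from a c-function. On the positive side, anomaly matching gives the sum rule (25) and the bound (29), which prove the inequality for a class of supersymmetric theories that includes confining ones.

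Whether Eq. (2) holds for every strictly renormalizable, asymptotically free theory remains open. Equation (16) shows that a proof would have to use renormalizability in an essential way.
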